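\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\Prob{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\X{\mathbf{X}}
\newcommand\Y{\mathbf{Y}}
\newcommand\kM{\kappa^{\mathrm M}}
\renewcommand\phi{\varphi}

\title{Segregating Markov chains in bounded time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two coupled copies of a Markov chain can be certain to meet although their distributions stay
apart. Hirscher and Martinsson proved that the supremum of the total variation distance
compatible with this is $\frac12$, and asked whether Markovian couplings can get beyond
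$\frac1{\mathrm e}$. We show that if the copies must meet within $T$ steps, the supremum is
$\frac12-\Theta(T^{-2/3})$, for arbitrary and for Markovian couplings alike. For finite chains
with aperiodic recurrent classes in which at most $N$ states are accessible to both copies, it
is exactly $\frac12-\frac12\tan^2\frac{\pi}{2N}$. In continuous time, the value $\frac12$ is
attained by Brownian motion.
\end{abstract}

\section{Introduction}

A coupling proof of convergence usually has two parts: one makes two copies of a Markov chain
meet, and one keeps them together afterwards. Rosenthal \cite{Ros} pointed out that the second
part can fail, even if the pair of copies is itself a Markov chain. H\"aggstr\"om \cite{Hag}
then found a chain for which the conclusion fails as well. Two copies, started in states $x$
and $y$, meet almost surely, and yet the non-increasing sequence
$$d_n:=\lVert P^n(x,\cdot)-P^n(y,\cdot)\rVert_{\mathrm{TV}}$$
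has a positive limit $d_\infty$.

Hirscher and Martinsson \cite{HM} named this phenomenon \emph{segregation}. They proved that
under any coupling the first meeting time $\tau$ satisfies
\begin{equation}\label{HM}
\Prob(\tau\le T)\le 2\,(1-d_T).
\end{equation}
Their main theorem is that the supremum $\kappa$ of $d_\infty$ over all finite segregating
chains equals $\frac12$. The couplings behind their lower bound come from the max-flow min-cut
theorem, and no rate in $T$ is given. With Markovian couplings they reached $\frac1{\mathrm e}$,
and they posed the problem of improving this value \cite[Remark 3]{HM}. We know of no later
improvement of these bounds.

Here we determine how fast $\frac12$ can be approached. Let $\kappa_T$ be the supremum of $d_T$
over all countable chains and states $x,y$ that admit a coupling with $\tau\le T$ almost surely.
Let $\kM_T$ be the supremum of $d_\infty$ over all finite chains and states for which such a
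coupling can be chosen to be a time-homogeneous Markov chain. Our main result is that there are
absolute constants $c,C>0$ with
\begin{equation}\label{main}
\tfrac12-C\,T^{-2/3}\le\kM_T\le\kappa_T\le\tfrac12-c\,T^{-2/3}\qquad\text{for all }T\ge1.
\end{equation}
Letting $T\to\infty$ recovers $\kappa=\frac12$ and answers the question from \cite{HM}: the
supremum for Markovian couplings is $\frac12$, too.

Section \ref{prelim} fixes conventions. Section \ref{markov} describes a way to build Markovian
couplings from random points at which a trajectory splits into independent pieces.

In Section \ref{upper} we prove that the factor $2$ in \eqref{HM} can always be replaced by
$2-c\,T^{-2/3}$, see Theorem \ref{upperthm}.

Section \ref{example} tries out the method of Section \ref{markov} on a simple chain. This chain
turns out to be exactly optimal when the number of states available for a meeting, rather than
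time, is limited (Theorem \ref{states}).

Section \ref{lower} contains the construction that completes the proof of \eqref{main}, stated
there as Theorem \ref{mainthm}. It ends with the observation that in continuous time nothing at
all is lost against $\frac12$.

\section{Preliminaries: couplings and martingales}\label{prelim}

\begin{definition}
A \emph{coupling} is a joint realization of two copies $\X=(X_t)$ and $\Y=(Y_t)$ of the same
Markov chain, started in $x$ and $y$. Its first meeting time is $\tau=\inf\{t;\ X_t=Y_t\}$. It
is \emph{Markovian} if $((X_t,Y_t))_t$ is a Markov chain.
\end{definition}

This is the terminology of \cite{Ros,HM}. A Markovian coupling is \emph{faithful} if each copy
moves according to $P$ even when the present state of the other is known. Faithful couplings
satisfy \eqref{HM} without the factor $2$ and therefore cannot segregate, see \cite{Ros,DDB}.
Markovian couplings that need not be faithful have been constructed for other purposes in
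\cite{Bot,CHR}.

A pair $v=(t,s)$ of a time and a state is called a \emph{point}. Chains with a finite horizon
$T$ may be time-inhomogeneous. As in \cite{HM}, they become homogeneous if one takes the points
as states and makes those with $t=T$ absorbing. Then $d_\infty=d_T$, and a Markovian coupling
becomes homogeneous as well.

We often use the maximal inequality: a non-negative supermartingale with initial mean $\alpha$
reaches $[\theta,\infty)$ with probability at most $\alpha/\theta$. By scaling, it holds under
any finite measure $Q$, and we write $Q[\,\cdot\,]$ for the integral. The letters $c,C$ denote
positive absolute constants that may change from line to line.

The \emph{martingale walk} on a finite subset of $\mathbb R$ is the nearest neighbor walk in
which each edge has its inverse length as conductance, absorbed at the two extreme points.
Started at $z\in[u,w]$, it reaches the state $w$ before the state $u$ with probability
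$(z-u)/(w-u)$. We also recall two facts about a walk on a finite network, killed on a set of
vertices \cite[Ch.~2]{LP}. Let $\mathcal G(u,z)$ be the expected number of visits to $z$ from
$u$, let $\mathcal C(z)$ be the total conductance at $z$, and let $\mathcal R(z)$ be the
effective resistance from $z$ to the killing set. Then
\begin{equation}\label{green}
\mathcal G(u,z)\le\mathcal G(z,z)=\mathcal C(z)\,\mathcal R(z)\quad\text{and}\quad
\mathcal C(u)\,\mathcal G(u,z)=\mathcal C(z)\,\mathcal G(z,u).
\end{equation}

\section{Markovian couplings from splitting points}\label{markov}

In our examples, $\X$ will be at about its lowest and $\Y$ at about its highest position when
they meet. The property we need is familiar from path decompositions at a minimum \cite{Wil}.

\begin{definition}
A \emph{splitting point} of $(X_t)_{t=0}^T$ is a random point $V=(\sigma,X_\sigma)$ with
$0<\sigma<T$ such that, given $V=v$, the parts of $\X$ before and after $v$ are independent. It
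may depend on additional randomness and may be undefined with positive probability.
\end{definition}

\begin{proposition}\label{glue}
Consider a finite chain with horizon $T$ that ends in $\{1,-1\}$, and states $x\ne y$ with
$\Prob(X_T=1)=\Prob(Y_T=-1)=1-\alpha$. Let $V$ and $V'$ be splitting points of $\X$ and $\Y$,
defined on subsets of $\{X_T=1\}$ and $\{Y_T=-1\}$ respectively. Put
\begin{equation}\label{mgamma}
m:=\sum_v\min\{\Prob(V=v),\Prob(V'=v)\},\qquad\gamma:=\max\{\alpha,1-\alpha-m\}.
\end{equation}
Then $\kM_T\ge m/(m+2\gamma)$.
\end{proposition}

\begin{proof}
First we make the meeting certain. Modify the chain so that from $x$ it follows the original
dynamics with weight $1$, a new deterministic path to $1$ with weight $\gamma-(1-\alpha-m)$, and
a new deterministic path to $-1$ with weight $\gamma-\alpha$. Do the same at $y$ with the signs
reversed. Probabilities are weights divided by the total weight $m+2\gamma$. The new chain has
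$d_T=m/(m+2\gamma)$.

For each $v$, with weight $\min\{\Prob(V=v),\Prob(V'=v)\}$, sample $\X$ given $V=v$ and $\Y$
given $V'=v$ independently, and let $\sigma$ be the time of $v$. What is left of the law of
either copy puts weight $\gamma$ on each terminal state. For each terminal state, sample
independently from the two corresponding remainders and let $\sigma=T$. This defines a coupling
with $X_\sigma=Y_\sigma$ in which, given $(\sigma,X_\sigma)$, the pieces
$$\Gamma^-=\big(\sigma,(X_t,Y_t)_{t\le\sigma}\big)\quad\text{and}\quad
\Gamma^+=\big(\sigma,(X_t,Y_t)_{t\ge\sigma}\big)$$
are independent.

Next we make the coupling Markovian. Encode the possible values of $(-,\Gamma^-)$ and
$(+,\Gamma^+)$ by distinct non-zero elements of a finite cyclic group. For $t\ge1$, let $H_t$ be
the code of $(-,\Gamma^-)$ if $t<\sigma$, zero if $t=\sigma$, and the code of $(+,\Gamma^+)$ if
$t>\sigma$. The process $(X_t,Y_t,H_t)$ is a Markov chain. Indeed, before $\sigma$ its state
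determines its past, after $\sigma$ its state determines its future, and at $\sigma$ we have the
conditional independence just noted.

We hide $H_t$ from the individual copies by a one-time pad. Let $U_1,\dots,U_T$ be independent
uniform group elements, independent of everything else, and set
$$\widetilde X_t=(X_t,U_t),\qquad\widetilde Y_t=(Y_t,U_t+H_t),\qquad 1\le t\le T.$$
The variables $U_t+H_t$ are also independent, uniform and independent of $\Y$. So
$\widetilde\X$ and $\widetilde\Y$ are copies of one chain, namely the modified chain with a
fresh uniform decoration in every step. It has the same $d_T$, and the copies meet at time
$\sigma$. Finally, $(\widetilde X_t,\widetilde Y_t)$ is a one-to-one function of the Markov
chain $(X_t,Y_t,H_t,U_t)$.
\end{proof}

\section{The improved coupling inequality}\label{upper}

\begin{theorem}\label{upperthm}
There is a constant $c>0$ such that for every countable Markov chain, every coupling of two
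copies and every $T\ge1$,
$$\Prob(\tau\le T)\le\big(2-c\,T^{-2/3}\big)\,(1-d_T).$$
\end{theorem}

Here is where the exponent comes from. If \eqref{HM} is tight up to a relative error $\delta^2$,
we will find that a fraction of order $\delta$ of the meetings restricts both the future and the
past of $\X$ to events of conditional probability $O(\delta^2)$. Each time step has room for a
fraction $O(\delta^4)$ of such meetings, so $T$ is at least of order $\delta^{-3}$. The
restrictions come from the following lemma on near equality in the maximal inequality.

\begin{lemma}\label{stab}
Let $Q$ be a positive multiple of the law of a countable Markov chain $(Z_t)_{t=0}^T$, viewed as
a sequence of points. Let $\nu$ be a measure on pairs consisting of a trajectory and a point $V$
on it, whose first marginal is at most $Q$. Let $\alpha,\beta\ge0$, $\omega:=\alpha+\beta>0$ and
$0<\delta\le\frac14$. Suppose that $f(Z_t)$ is a non-negative supermartingale with
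$Q[f(Z_0)]\le\alpha$, that $\nu$ has total mass at least $(1-\delta^2)\,\omega$, and that
$$\nu(f(V)\le\theta)\le\beta\theta\quad\text{for all }\theta>0.$$
Then the following hold for $W:=\{v;\ |\log f(v)|\le\delta\}$.
\begin{enumerate}[(a)]
\item $|\alpha-\beta|\le2\delta\omega$ and $\nu(V\in W)\ge\frac12\delta\omega$.
\item For $R\subseteq W$, we have
$\nu(V\in R)\le C\delta\,Q(Z\text{ visits }R)+C\delta^2\omega$.
\item For every integer $n\ge1$ there are sets $F_v$ of continuations from $v\in W$, each of
conditional $Q$-probability at most $C\delta/n$, such that
$$\nu(V\in W\text{ and the continuation from $V$ is not in }F_V)\le Cn\delta^2\omega.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f^*=\max_tf(Z_t)$. We have $\nu(f(V)>\theta)\le Q(f^*>\theta)\le\alpha/\theta$, and hence
$$(1-\delta^2)\,\omega\le\inf_{\theta>0}(\alpha/\theta+\beta\theta)=2\sqrt{\alpha\beta}.$$
Thus $(\alpha-\beta)^2\le2\delta^2\omega^2$. Moreover,
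$\nu(V\in W)\ge(1-\delta^2-\mathrm e^{-\delta})\,\omega\ge\frac12\delta\omega$. This is (a).

Now let $\theta=\mathrm e^u$ with $|u|\le\delta$. By (a),
$\alpha/\theta+\beta\theta=\omega\cosh u+(\beta-\alpha)\sinh u\le(1+C\delta^2)\,\omega$, so that
\begin{equation}\label{tight}
\alpha/\theta-C\delta^2\omega\le\nu(f(V)>\theta)\le\nu(f^*>\theta)\le Q(f^*>\theta)
\le\alpha/\theta.
\end{equation}
In particular,
\begin{equation}\label{atmax}
\nu(f(V)\le\theta<f^*)\le C\delta^2\omega.
\end{equation}
Let $e_\theta(v)$ be the conditional probability that $f\le\theta$ from $v$ onwards, and define
$\Delta_\theta$ by
\begin{equation}\label{defect}
\theta\,e_\theta=\theta-f+\Delta_\theta.
\end{equation}
The maximal inequality says that $\Delta_\theta\ge0$. Given $R\subseteq\{f\le\theta\}$, let
$\sigma$ be the hitting time of $R\cup\{f>\theta\}$, or $T$ if this set is not hit. Optional
stopping and \eqref{tight} give
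\begin{equation}\label{smalldefect}
Q[\Delta_\theta(Z_\sigma)]=Q[f(Z_\sigma)]-\theta\,Q(f^*>\theta)\le C\delta^2\omega,
\end{equation}
while \eqref{atmax} and the strong Markov property give
\begin{equation}\label{massR}
\nu(V\in R)\le C\delta^2\omega+Q[e_\theta(Z_\sigma);\,Z_\sigma\in R].
\end{equation}
With $\theta=\mathrm e^\delta$, claim (b) follows from \eqref{defect}--\eqref{massR}.

For (c), partition $[\mathrm e^{-\delta},\mathrm e^\delta]$ into $n$ intervals of length
$h\le3\delta/n$. Consider the points $v$ for which $f(v)$ lies in a given interval, with right
endpoint $\theta$. If $\Delta_\theta(v)\le h$, let $F_v$ consist of the continuations along
which $f\le\theta$. By \eqref{defect}, it has probability at most $2h/\theta$. Otherwise let
$F_v=\emptyset$. On the set $R$ of points of this second kind we have
$\theta e_\theta\le2\Delta_\theta$, so $\nu(V\in R)\le C\delta^2\omega$ by \eqref{smalldefect}
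and \eqref{massR}. Together with \eqref{atmax}, this shows that each interval contributes at
most $C\delta^2\omega$ to the exceptional mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperthm}]
Choose a set $A$ of states with $d_T=\Prob(X_T\in A)-\Prob(Y_T\in A)$, and put
$$\alpha=\Prob(X_T\notin A),\qquad\beta=\Prob(Y_T\in A),\qquad\omega=\alpha+\beta=1-d_T.$$
By \eqref{HM} we may assume $\omega>0$. It suffices to show that there is an absolute
$\delta_0>0$ such that
\begin{equation}\label{assume}
\Prob(\tau\le T)\ge(2-\delta^2)\,\omega\quad\text{and}\quad0<\delta\le\delta_0
\end{equation}
imply $T\delta^3\ge c$.

For a point $v$, let $p(v)$ and $q(v)$ be the probabilities that $\X$ and $\Y$ visit $v$. Let
$a(v)$ be the probability of ending in $A$ from $v$, and $b=1-a$. The event
$$E=\{\tau\le T,\ X_T\in A,\ Y_T\notin A\}$$
has probability at least $(1-\delta^2)\,\omega$. On $E$, all four functions are almost surely
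positive at the meeting point $V=(\tau,X_\tau)$. Let $\nu$ be the law of $(\X,V)$ restricted to
$E$. Let $Q$ be the law of $\X$ restricted to $\{X_T\in A\}$, and $Q'$ that of $\Y$ restricted
to $\{Y_T\notin A\}$.

Under $Q$, the trajectory is a Markov chain with forward and backward transition probabilities
$P(v,w)\,a(w)/a(v)$ and $p(v)\,P(v,w)/p(w)$. Hence $f:=b/a$ is a supermartingale with initial
integral at most $\alpha$, and $r:=q/p$ is a supermartingale in reversed time with initial
integral at most $\beta$. Under $Q'$, the same holds for $1/f$ and $1/r$, with $\alpha$ and
$\beta$ exchanged. As $V$ also lies on the trajectory of $\Y$, we obtain
$$\nu(f(V)\le\theta)\le\beta\theta\quad\text{and}\quad\nu(r(V)\le\theta)\le\alpha\theta.$$
So Lemma \ref{stab} applies to $f$, and in reversed time to $r$ with $\alpha$ and $\beta$
exchanged. Put $W=\{|\log f|\le\delta\}$.

\smallskip\noindent\emph{Step 1: $r$ is close to $1$ at many meetings in $W$.}
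Let $K\ge1$ be a constant to be chosen, assume $K\delta\le\frac18$, and set
$$R=\{v\in W;\ q(v)\le(1-K\delta)\,p(v)\}.$$
Let $\psi(v)$ be the probability of visiting $R$ from $v$, and let $\psi_x,\psi_y$ be its values
at the two initial points. Decomposing according to the last visit to $R$ shows that
$\psi_y\le(1-K\delta)\,\psi_x$.

We now run the threshold argument of \cite[Prop.~4.2]{HM} with $a+\delta\psi$ in place of $a$.
Put $\theta=\frac12+2\delta$ and $D=\{a+\delta\psi\le\theta\}$. Since $a\le\frac12+\delta$ on
$W$, we have $R\subseteq D$. Hence $1-a-\delta\psi$, evaluated along $\X$ and stopped on $D$, is
a martingale. Its final value is at least $1-\theta$ if $D$ is visited. Otherwise the final
value is $0$, because $a\in\{0,1\}$ and $\psi=0$ at time $T$. Along $\Y$, the function
$a+\delta\psi$ is a non-negative supermartingale. A meeting requires that $\X$ visits $D$ or
that $\Y$ visits its complement. Therefore, using Lemma \ref{stab}(a),
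$$\Prob(\tau\le T)\le\frac{\alpha-\delta\psi_x}{1-\theta}+\frac{\beta+\delta\psi_y}{\theta}
\le(2+C\delta^2)\,\omega-2\delta\,(\psi_x-\psi_y).$$
Comparison with \eqref{assume} yields $\psi_x\le C\omega/K$. Lemma \ref{stab}(b) then gives
$\nu(V\in R)\le C\delta\omega/K$.

Exchanging $(x,A)$ with $(y,A^{\mathrm c})$ leaves $E$, $V$ and $W$ unchanged. So the same bound
holds for $\{v\in W;\ p(v)\le(1-K\delta)\,q(v)\}$. By Lemma \ref{stab}(a), we can fix $K$ so
large that
\begin{equation}\label{both}
\nu(V\in W\cap W')\ge\tfrac14\delta\omega,\qquad\text{where }W'=\{|\log r|\le2K\delta\}.
\end{equation}

\smallskip\noindent\emph{Step 2: counting these meetings.}
Apply Lemma \ref{stab}(c) to $f$ with parameter $\delta$, and in reversed time to $r$ with
parameter $2K\delta$. In both cases take $n=\lfloor\eta/\delta\rfloor$, where the constant
$\eta>0$ is so small that the two exceptional masses add up to at most $\frac18\delta\omega$. We
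may do so if $\delta_0\le\min\{\eta,\frac1{8K}\}$. By \eqref{both}, on a set of $\nu$-mass at
least $\frac18\delta\omega$ we have $V\in W\cap W'$, and the future and the past of $V$ lie in
prescribed sets, each of conditional probability at most $C\delta^2$.

Under $Q$, a point $v$ is visited with mass $p(v)\,a(v)$, and past and future are independent
given this visit. Since $a\le2b$ on $W$, we conclude that
$$\tfrac18\delta\omega\le C\delta^4\sum_{v\in W}p(v)\,a(v)\le C\delta^4\sum_vp(v)\,b(v)
=C\delta^4\,(T+1)\,\alpha.$$
Hence $T\delta^3\ge c$.
\end{proof}

\section{A simple example that is optimal for its size}\label{example}

Before economizing on time, let us see what meeting at extreme positions achieves if time is
free. Call a state \emph{common} if it is accessible from both $x$ and $y$.

\begin{theorem}\label{states}
Let $N\ge3$. For a finite chain with aperiodic recurrent classes and at most $N$ common states,
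every coupling satisfies
$$\Prob(\tau<\infty)\le\big(1+\cos\tfrac\pi N\big)\,(1-d_\infty).$$
The supremum of $d_\infty$ over all such chains that admit a coupling with $\tau<\infty$ almost
surely is
$$\frac{\cos\frac\pi N}{1+\cos\frac\pi N}=\frac12-\frac12\tan^2\frac{\pi}{2N}.$$
\end{theorem}

\begin{proof}
The numbers $w_k=\sin\frac{k\pi}N\big/\sin\frac{(k+1)\pi}N$ increase from $w_0=0$ to
$w_{N-1}=\infty$. They satisfy $w_{N-1-k}=1/w_k$ and
\begin{equation}\label{cheb}
w_k+1/w_{k+1}=2\cos\tfrac\pi N,\qquad0\le k\le N-2.
\end{equation}

Let $A$ be the union of the recurrent classes that are more likely to be entered from $x$ than
from $y$, and let $a(s)$ be the probability of entering $A$ from $s$. With $\alpha=1-a(x)$ and
$\beta=a(y)$, aperiodicity gives $\alpha+\beta=1-d_\infty$. A common state with $0<a<1$ leads to
common states with $a=0$ and with $a=1$. So the values of $a$ on common states are contained in
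a list $0=a_0<a_1<\dots<a_{N-1}=1$. For each $k$, a meeting requires that $\X$ visits
$\{a\le a_k\}$ or that $\Y$ visits $\{a\ge a_{k+1}\}$. With $u_k=a_k/(1-a_k)$, this gives
$$\Prob(\tau<\infty)\le\frac\alpha{1-a_k}+\frac\beta{a_{k+1}}
=\alpha+\beta+\alpha u_k+\frac\beta{u_{k+1}}.$$
If $\beta=0$ or $\alpha=0$, take $k=0$ or $k=N-2$ respectively. Otherwise take the least $k$
with $u_{k+1}\ge\sqrt{\beta/\alpha}\,w_{k+1}$. Then $u_k\le\sqrt{\beta/\alpha}\,w_k$, and by
\eqref{cheb} the last two terms add up to at most
$2\sqrt{\alpha\beta}\cos\frac\pi N\le(\alpha+\beta)\cos\frac\pi N$. This proves the upper
bounds.

For the example, take the martingale walk on the $N$ points $z_k=w_k/(1+w_k)\in[0,1]$, and now
put $\alpha=z_1=1/(1+2\cos\frac\pi N)$. Add two states $x$ and $y$, which are left with
probability $\eta$ in each step, towards $z_{N-2}=1-\alpha$ and $z_1=\alpha$ respectively. If
$\X$ is absorbed at $1$, let $V$ be its first visit to its lowest position. If $\Y$ is absorbed
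at $0$, let $V'$ be its first visit to its highest position. For $1\le k\le N-2$, these
positions equal $z_k$ with probabilities
$$\frac\alpha{1-z_k}-\frac\alpha{1-z_{k-1}}\quad\text{and}\quad
\frac\alpha{z_k}-\frac\alpha{z_{k+1}},$$
which coincide by \eqref{cheb}. Given the position, the time of $V$ or $V'$ is a geometric
variable with parameter $\eta$ plus an independent finite delay whose law does not depend on
$\eta$. Hence $m\to1-\alpha$ and $\gamma\to\alpha$ in \eqref{mgamma} as $\eta\to0$.

Now couple the copies as in the first two paragraphs of the proof of Proposition \ref{glue}. In
place of the deterministic paths, let the chain jump directly to an absorbing state when it
leaves $x$ or $y$. No common state is added, the copies meet almost surely, and
$$d_\infty=\frac m{m+2\gamma}\longrightarrow\frac{1-\alpha}{1+\alpha}
=\frac{\cos\frac\pi N}{1+\cos\frac\pi N}.\qedhere$$
\end{proof}

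The example has $N+2$ states in all. Among chains with $n$ states and aperiodic recurrent
classes, the supremum is therefore $\frac12-\frac{\pi^2}{8n^2}+O(n^{-3})$.

\section{Matching the upper bound}\label{lower}

\begin{theorem}\label{mainthm}
Both $\frac12-\kappa_T$ and $\frac12-\kM_T$ lie between $c\,T^{-2/3}$ and $C\,T^{-2/3}$ for all
$T\ge1$. In particular, $\sup_T\kM_T=\frac12$.
\end{theorem}

Theorem \ref{upperthm} gives $\kM_T\le\kappa_T\le\frac12-c\,T^{-2/3}$. As $\kM_T$ is
non-decreasing in $T$, it remains to prove the following.

\begin{theorem}\label{lowerthm}
There is an integer $K$ such that for every sufficiently large power of two $L$ and $T=KL^3$, we
have $\kM_{T+1}\ge\frac12-CL^{-2}$.
\end{theorem}

As in Section \ref{example}, we release a martingale walk at a random time. Its grid has spacing
about $L^{-2}+z^2$ at position $z\in[-1,1]$. Such a walk needs order $L^3$ steps to be absorbed,
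which is comparable to the horizon. We therefore change gradually to coarser grids as time runs
out.

In this section, the constants $C$ do not depend on $K$ or $L$. Let $G$ be the largest integer
with $6^G\le L^2$, and put
$$L_g=2^{-g}L,\qquad\ell_g=6^{-g}\,T,\qquad t_g=T-\ell_g\qquad(0\le g\le G),$$
as well as $t_{G+1}=\infty$. Note that $L_G\ge L^{1/5}$ and $L_G^3\le6L$. For $1\le g\le G$,
define the grid
$$\Lambda_g=\{\pm1/j;\ 1\le j\le L_g\}\cup\{i/L_g^2;\ i\in\mathbb Z,\ |i|\le L_g\}.$$

Let $B$ be the martingale walk on $\bigcup_g\Lambda_g$, started at $\frac12$, with one extra
move: at $0$ it can stay put, and this move has conductance $L$. We call this move a
\emph{renewal}. The renewals cut the trajectory into \emph{rounds}, numbered $0,1,2,\dots$, the
last of which ends at $\pm1$. The \emph{$g$-steps} of a round are its arrivals at a point of
$\Lambda_g$ other than the one last visited, together with the concluding renewal, if there is
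one. Let $N_g$ be their number. By the series law, a round observed at its $g$-steps is a round
of the analogous walk on $\Lambda_g$.

\begin{lemma}\label{moments}
A round started at $0$ satisfies $\E N_g\le1+CL_g^3/L$. A round started at $0$ or $\frac12$
satisfies $\E N_g^3\le CL_g^6$. The latter bound also holds for the number of $g$-steps until the
first visit to a given point of $\Lambda_g$, conditioned on the round visiting that point.
\end{lemma}

\begin{proof}
Work on $\Lambda_g$, and regard the renewal as an edge from $0$ to an additional killing vertex.
Then $\mathcal R(z)\le|z|+1/L$. Moreover, $\mathcal C(\pm1/j)\le Cj^2$ for $2\le j\le L_g$,
$\mathcal C(z)=2L_g^2$ for $0<|z|<1/L_g$, and $\mathcal C(0)=2L_g^2+L$. From \eqref{green} we get
$$\sum_z\mathcal G(0,z)\le\sum_z\frac{\mathcal C(z)}L\le1+\frac{CL_g^3}L
\quad\text{and}\quad\sum_z\mathcal G(z,z)\le CL_g^2.$$
Killing at a target point can only decrease $\mathcal G(z,z)$. Conditioning on reaching the
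target is a Doob transform, which leaves $\mathcal G(z,z)$ unchanged. So in each case the
expected remaining number of steps is at most $CL_g^2$ from every state. Markov's inequality and
the Markov property then give an exponential tail on the scale $L_g^2$.
\end{proof}

Next we decide which grid is used when. For $1\le g\le G$, let $\phi_g$ be the continuous,
piecewise linear function with nodes $t_0,\dots,t_G$ that is $1$ at $t_g$, is $0$ at the other
nodes, and is constant to the left of $t_0=0$ and to the right of $t_G$. It vanishes outside
$(t_{g-1},t_{g+1})$, has Lipschitz constant at most $C/\ell_g$, and has total variation at most
$2$. Put
$$\pi_g=\phi_g^3,\qquad\Pi=\sum_{g=1}^G\pi_g,\qquad J=\sum_{t=1}^T\Pi(t).$$
On $(-\infty,t_1]$, the function $\Pi=\pi_1$ is non-decreasing. On $[t_1,\infty)$ we have
$\frac14\le\Pi\le1$. In particular, $J\ge T/24$.

The chain is defined as follows. The copy $\X$ waits in $x$ until a time $t\in\{1,\dots,T\}$,
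chosen with probability $\Pi(t)/J$ independently of $B$. At this time round $0$ begins. A round
that begins at time $t$ receives the label $g$ with probability $\pi_g(t)/\Pi(t)$, using fresh
randomness, and is then traversed at the speed of one $g$-step per unit of time. The state of
$\X$ consists of the current label and position, and a renewal leads to position $0$ with the
label of the next round. After absorption the state is kept up to time $T$. Finally, $X_{T+1}$
is the point at which $B$ is absorbed. For the analysis, we let times and labels continue beyond
$T$.

The copy $\Y$ is defined in the same way, with $y$ and $-\frac12$ in place of $x$ and $\frac12$.
Both are copies of one finite, time-inhomogeneous Markov chain, their laws are mirror images of
each other, and $\Prob(X_{T+1}=1)=\frac34$.

For $z\in\Lambda_g$, let $F_g(t,z)$ be the probability that the first visit of $B$ to $z$ takes
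place in a round labeled $g$ and at time $t$.

\begin{lemma}\label{passage}
If $K$ is a sufficiently large constant, the following hold.
\begin{enumerate}[(a)]
\item For each $g$ and $z\in\Lambda_g\cap(0,\frac12]$ there are non-negative integer random
variables $\xi,\xi'$ with third moments at most $CL_g^6$ such that, for all $t\le T$,
$$F_g(t,z)=\frac{\E\,\pi_g(t-\xi)}{2J\,(1-z)},\qquad
F_g(t,-z)\le\Big(1+\frac{z+1/L_g}2\Big)\,\frac{\E\,\pi_g(t-\xi')}{2J\,(1+z)}.$$
\item The probability that absorption has not occurred by time $T$ is at most $CL^{-2}$.
\item The probability that some round is labeled $g$ is at most $C\,6^{-g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The walk reaches $z$ with probability $1/(2(1-z))$, and its first visit can only occur in
round $0$. This gives the formula for $F_g(t,z)$, where $\xi$ is the number of $g$-steps needed,
conditioned on reaching $z$.

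For the second estimate, give each round the weight
$$\Xi=1+C_0\sum_{i\le\min\{g+1,G\}}N_i/\ell_i.$$
For a suitable absolute constant $C_0$, we have
$$\sum_i\pi_i(t-N_i)\le\Pi(t)\,\Xi\quad\text{for all }t<t_{g+1}.$$
Indeed, the terms with $i>g+1$ vanish. For $t\le t_1$ the inequality follows from monotonicity,
and for $t\ge t_1$ from the Lipschitz bounds and $\Pi\ge\frac14$. Writing $\Xi_n$ for the weight
of round $n$, we obtain by induction
\begin{equation}\label{clock}
\Prob(\text{round $n$ begins at time }t\mid B)\le\frac{\Pi(t)}J\,\Xi_0\cdots\Xi_{n-1},
\qquad t<t_{g+1}.
\end{equation}
By Lemma \ref{moments}, the mean of $\Xi-1$ is at most
$$C\sum_{i\le\min\{g+1,G\}}\frac{L_i^2}{\ell_i}\le\frac C{KL_g}\quad\text{and}\quad
C\sum_{i\le G}\frac{1+L_i^3/L}{\ell_i}\le\frac C{KL}$$
for rounds started at $\frac12$ and at $0$ respectively.

A round started at $0$ ends in a renewal without visiting $-z$ with probability
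$\rho=L/(L+1+1/z)$. It visits $-z$ with probability $(1-\rho)/(1+z)$. For round $0$, both
probabilities are halved. Let $E_n$ be the event that rounds $0,\dots,n-1$ all end in renewals
without visiting $-z$, and put $\Sigma=\sum_{n\ge1}\E[\Xi_0\cdots\Xi_{n-1};\,E_n]$. The $n$th
term of this sum is at most $(\frac\rho2+\frac C{KL_g})(\rho+\frac C{KL})^{n-1}$. Since
$1/(1-\rho)\le1+zL$, we get for large $K$
\begin{equation}\label{Sigma}
\frac12+\Sigma\le\frac{\frac12+\frac C{KL_g}}{1-\rho-\frac C{KL}}
\le\Big(1+\frac{z+1/L_g}2\Big)\frac1{2\,(1-\rho)}.
\end{equation}
Let $\xi_u$ be the number of $g$-steps that a round started at $u$ needs to reach $-z$,
conditioned on doing so. Summing over the round in which $-z$ is first visited and using
\eqref{clock}, we find
$$F_g(t,-z)\le\frac{1-\rho}{J\,(1+z)}
\Big(\tfrac12\,\E\,\pi_g(t-\xi_{1/2})+\Sigma\cdot\E\,\pi_g(t-\xi_0)\Big).$$
Let $\xi'$ be the mixture of $\xi_{1/2}$ and $\xi_0$ with weights proportional to $\frac12$ and
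$\Sigma$. Then (a) follows from \eqref{Sigma} and Lemma \ref{moments}.

(b) The derivation of \eqref{clock} and \eqref{Sigma} is also valid for $g=G$ and $z=1$. It
shows that the probability that some round $n\ge1$ begins at time $t$ is at most
$CL\,\Pi(t)/T$. For round $0$, this probability is at most $C\,\Pi(t)/T$. If absorption has not
occurred by time $T$, some round begins at a time $t\le T$ and lasts more than $T-t$ steps. With
subscripts indicating the start of a round, this has probability at most
$$\frac CT\sum_{i=1}^G\sum_{t\le T}\pi_i(t)\,
\big(\Prob_{1/2}(N_i>T-t)+L\,\Prob_0(N_i>T-t)\big).$$
For $i<G$, only times with $T-t\ge\ell_{i+1}$ contribute. By the third moment bound, the inner
sum is then at most $CL\,L_i^6/\ell_i^2\le CL\,(\frac{36}{64})^i$. For $i=G$, it is at most
$\E_{1/2}N_G+L\,\E_0N_G\le CL$. The total is at most $CL/T\le CL^{-2}$.

(c) A round started at $0$ is the last one with probability $2/(L+2)$. By the bounds just used,
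the last round therefore begins at any given time with probability at most $C/T$. If the label
$g$ occurs, the last round begins after $t_{g-1}$. By (b), this has probability at most
$C\ell_{g-1}/T+CL^{-2}\le C\,6^{-g}$.
\end{proof}

We fix such a $K$ and turn to the splitting point. For $z\in\Lambda_g$ with $0<|z|\le\frac12$,
call the first visit of $B$ to $z$ a \emph{candidate} if it occurs in a round labeled $g$ and
$B$ never reaches $z^-$, the lower neighbor of $z$ in $\Lambda_g$. If there is a candidate, $B$
is absorbed at $1$. Let $V=(t,g,z)$ consist of the time, label and position of the last
candidate, provided that there is one and that $t\le T$.

\begin{lemma}\label{candidate}
$V$ is a splitting point of $\X$. Its distribution $\mu$ satisfies
\begin{equation}\label{mu}
\mu(t,g,z)\le F_g(t,z)\,\frac{z-z^-}{1-z^-},\qquad t\le T,
\end{equation}
with equality for $z>0$. The points with $z<0$ have total mass at least $\frac14-CL^{-2}$.
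\end{lemma}

\begin{proof}
At the first visit to $z$, the walk has seen all positions in $[z,\frac12]$ and none below. So
$\{V=(t,g,z)\}$ is the intersection of the event defining $F_g(t,z)$ with an event that depends
only on the subsequent moves and labels. The strong Markov property shows that $V$ is a
splitting point and gives \eqref{mu}. If there is a candidate with $z>0$, then $B$ never reaches
$0$. In that case there is only one round and only one candidate, so equality holds.

With probability $\frac14$, the walk visits $0$ and is absorbed at $1$. By Lemma
\ref{passage}(b), it suffices to show that the probability that this happens without a candidate
is at most $CL^{-2}$. On this event, let $g$ be the label of the round in which $B$ first
attains its minimum, and let $z\in[-\frac12,0]$ be the lowest point of $\Lambda_g$ that $B$
visits. Then either $z=0$, or $z$ was first visited in an earlier round. Such a round has a
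label $g'\le g+1$, and $\Lambda_{g'}$ agrees with $\Lambda_g$ on $[-1,-2/L_g]$. If $z$ were in
this interval, its first visit would be a candidate. Hence $-2/L_g<z\le0$, and
$z-z^-\le4L_g^{-2}$.

Now fix $g$, and condition on the history up to the beginning of the first round labeled $g$.
There are two cases.

Suppose that $z=0$, or that $z$ has already been visited. Then $z$ is either $0$ or the lowest
point of $\Lambda_g$ seen so far. The walk still has to pass through $z$ and then avoid $z^-$
forever. This case has conditional probability at most $CL_g^{-2}$.

Otherwise, $z<0$ has not been visited yet. From its first visit to $z$, the walk must get to a
renewal before it reaches $z^-$. By the series law, this has probability at most
$(z-z^-)/(|z^-|+1/L)$. It must then return to $z$ and avoid $z^-$ forever, which has probability
at most $4L_g^{-2}$. Summing over $z$ gives at most
$$\frac4{L_g^2}\int_0^{C/L_g}\frac{\mathrm du}{u+1/L}\le\frac{Cg}{L_g^2}.$$

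By Lemma \ref{passage}(c), the total probability is at most
$C\sum_g6^{-g}g\,4^gL^{-2}\le CL^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerthm}]
Let $V'$ be the mirror image construction for $\Y$, so that $\Prob(V'=(t,g,z))=\mu(t,g,-z)$. By
Lemma \ref{candidate}, the quantity $m$ from \eqref{mgamma} satisfies
\begin{equation}\label{mbound}
m\ge\frac12-\frac C{L^2}-2\sum_g\sum_{z>0}\mathcal E(g,z),\quad
\mathcal E(g,z):=\sum_{t\le T}\big(\mu(t,g,-z)-\mu(t,g,z)\big)_+.
\end{equation}
Fix $g$ and $z$, and take the variables $\xi,\xi'$ of Lemma \ref{passage}(a) to be independent.
The bounds on the Lipschitz constant and the variation of $\phi_g$, combined with the triangle
inequality, give for every integer $d$
\begin{equation}\label{shift}
\sum_{t\in\mathbb Z}|\phi_g(t-d)-\phi_g(t)|^3\le\frac{C|d|^3}{\ell_g^2},\qquad
\sum_{t\in\mathbb Z}|\pi_g(t-d)-\pi_g(t)|\le2|d|.
\end{equation}

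First let $z=1/j$ with $2\le j<L_g$. Lemma \ref{passage}(a) and \eqref{mu} yield
$$\mu(t,g,-z)\le\frac{\E\,\pi_g(t-\xi')}{2Jj^2},\qquad
\mu(t,g,z)=\frac{\E\,\pi_g(t-\xi)}{2Jj\,(j-1)}
\ge\Big(1+\frac1j\Big)\frac{\E\,\pi_g(t-\xi)}{2Jj^2}.$$
For $u,w\ge0$ we have
$$\big(u^3-(1+\tfrac1j)\,w^3\big)_+\le75\,j^2\,|u-w|^3.$$
Indeed, if the left-hand side is positive, then $u-w\ge u/(5j)$ and $u^3-w^3\le3u^2(u-w)$. Apply
this to $u=\phi_g(t-\xi')$ and $w=\phi_g(t-\xi)$. Jensen's inequality and \eqref{shift} give
$$\mathcal E(g,z)\le\frac{C\,\E|\xi-\xi'|^3}{T\ell_g^2}\le\frac{CL_g^6}{T\ell_g^2}.$$

Next let $0<z\le1/L_g$. In Lemma \ref{passage}(a) combined with \eqref{mu}, the coefficients of
$\E\,\pi_g(t-\xi')$ and of $\E\,\pi_g(t-\xi)$ are now both equal to
$(1+O(1/L_g))/(2JL_g^2)$. Since $\sum_{t\le T}\pi_g(t)\le C\ell_g$ and
$\E|\xi-\xi'|\le CL_g^2$, we get from \eqref{shift}
$$\mathcal E(g,z)\le\frac C{TL_g^2}\Big(\frac{\ell_g}{L_g}+L_g^2\Big).$$

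There are at most $L_g$ values of $z$ of either kind. Hence
\begin{align*}
\sum_g\sum_{z>0}\mathcal E(g,z)
&\le\frac CT\sum_g\Big(\frac{L_g^7}{\ell_g^2}+\frac{\ell_g}{L_g^2}+L_g\Big)\\
&\le\frac C{L^2}\sum_g\Big(\big(\tfrac{36}{128}\big)^g+\big(\tfrac46\big)^g
+\big(\tfrac12\big)^g\Big)\le\frac C{L^2}.
\end{align*}
So $m\ge\frac12-CL^{-2}$ by \eqref{mbound}. Proposition \ref{glue} with $\alpha=\frac14$ now
gives
$$\kM_{T+1}\ge\min\Big\{\frac m{m+\frac12},\frac m{\frac32-m}\Big\}\ge\frac12-\frac C{L^2}.
\qedhere$$
\end{proof}

\begin{remark}
We have determined the order of $\frac12-\kappa_T$ but not the constant, and we do not know
whether $T^{2/3}(\frac12-\kappa_T)$ converges. We also leave open the optimal bound in Theorem
\ref{states} when periodic recurrent classes are allowed.
\end{remark}

Hirscher and Martinsson extended \eqref{HM} to continuous time, under a regularity assumption,
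and proved that $\frac12$ is never attained in discrete time \cite[Prop.~6.9]{HM}. We conclude
by showing that the discreteness of time is essential, both there and in Theorem
\ref{upperthm}. Let $\Phi$ denote the standard normal distribution function.

\begin{proposition}
Let $h=\Phi^{-1}(\frac34)$. Standard Brownian motions started at $h$ and $-h$ can be coupled to
meet almost surely by time $1$, while their distributions at time $1$ have total variation
distance exactly $\frac12$.
\end{proposition}

\begin{proof}
The distance is $2\Phi(h)-1=\frac12$. Let $\mathbb W$ be Wiener measure on $C[0,1]$, and let
$U=\{w;\ \min w>-h\}$. This set is open, and $\mathbb W(U)=\frac12$ by the reflection principle.
For $w,w'$ starting at $0$, the paths $h+w$ and $-h-w'$ meet if and only if
$\frac12(w+w')\notin U$.

By Strassen's theorem \cite[Thm.~11]{Str}, two probability measures $\mu,\mu'$ on Polish spaces
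have a coupling concentrated on a given closed set if $\mu(A)+\mu'(A')\le1$ for every Borel
rectangle $A\times A'$ disjoint from that set. So let $\frac12(A+A')\subseteq U$, where we may
assume that $A$ and $A'$ have positive measure. For such sets, the Ehrhard inequality
\cite{Ehr,Bor} states that
$$\Phi^{-1}(\mathbb W(A))+\Phi^{-1}(\mathbb W(A'))\le2\,\Phi^{-1}(\mathbb W(U)).$$
The right-hand side is $0$, and so $\mathbb W(A)+\mathbb W(A')\le1$.
\end{proof}

\end{document}
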